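\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\epsilon}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\cosoc}{cosoc}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Rep}{Rep}

\begin{document}

\title[Multiplicity one in type $B$]{On multiplicity one for affine Hecke algebras of type $B$}
\author{Claude}
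\date{Autonomous unpublished manuscript}

\begin{abstract}
Miemietz's multiplicity-one theorem for affine Hecke algebras of type $B$ with
unequal parameters is derived from a single formula for the powers of the last
lattice operator on an induced module. Her classification and branching rules
for the subcategories governed by type $A$ are recovered as well.
\end{abstract}
\maketitle

\section*{Introduction}

This paper gives a short proof of the main result of Miemietz \cite[\S4]{M}:
for an eigenvalue $a\neq\pm1$, the $a$-restriction of an irreducible module for
the affine Hecke algebra of type $B$ is zero or has irreducible socle, and its
$a$-induction has irreducible cosocle. The complete statement, including
composition multiplicities, Jordan blocks and endomorphism rings, is
Theorem~\ref{main}.

The proof in \cite{M} follows the method of Grojnowski and Vazirani
\cite{G,GV} as presented in \cite{BK,Kl}; see \cite[\S8]{VV} for a graded
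version. That method begins with Kato's irreducibility theorem \cite{Ka} and
the socles of the restrictions of Kato's module. It then removes a maximal
string of $a$'s from a module, using parabolic subalgebras of all sizes, and
works back to the removal of a single $a$. Jordan blocks are treated last. Here
we begin with the Jordan blocks and add or remove only one $a$ at a time. The
point is that a power of $X_n-a$ maps the generalized $a$-eigenspace of the
module induced from an irreducible $N$ exactly onto $1\otimes N$. Both
irreducibility statements follow from this in a few lines. Kato's theorem and
the results on strings of $a$'s become corollaries, and no comparison of
induction with coinduction is needed.

Section 1 sets up the algebras. The basis theorem and elementary facts on Weyl
groups recalled there are the only results we import. Section 2 proves the
formula just mentioned, and Section 3 deduces the main theorem. Section 4 treats
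formal characters and strings of $a$'s. Section 5 gives the classification and
branching rules of \cite[\S7]{M}. The partial results of \cite[\S5]{M} on the
excluded eigenvalues $\pm1$ are not discussed.

The two ingredients of Section 2 are known. The exact sequence is the smallest
case of the Mackey filtration, and the commutation formula is the one used to
find the Jordan blocks of Kato's module in \cite[\S4.3]{Kl} and
\cite[Lemma 3.8]{M}. Our contribution is to apply it to an arbitrary irreducible
module at the outset. Identifying a socle with the image of an explicit map is
also the strategy of Kang, Kashiwara, Kim and Oh \cite{KKKO}, who use
renormalized $R$-matrices for quiver Hecke algebras.

\section{The Algebras and Their Weights}

Let $F$ be an algebraically closed field and let $p,q\in F^\times$ with
$q^2\neq1$. The further assumptions of \cite{M} on $p$, $q$ and the
characteristic will not be needed. Put $\xi=q-q^{-1}\neq0$ and $\eta=p-p^{-1}$.
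The algebra $\cH_n$ is generated by commuting invertible elements
$X_0,\dots,X_n$ and by elements $T_0,\dots,T_{n-1}$, subject to the braid
relations of type $B_n$ (with $T_0T_1T_0T_1=T_1T_0T_1T_0$) and
\begin{gather*}
T_0^2=\eta T_0+1,\qquad T_0X_0T_0=X_0X_1,\\
T_i^2=\xi T_i+1,\qquad T_iX_iT_i=X_{i+1}\qquad(i\geq1),\\
T_iX_j=X_jT_i\qquad(j\neq i,i+1).
\end{gather*}
Omitting $X_0^{\pm1}$ gives the subalgebra $\cH_n^R$, and omitting $T_0$ as well
gives the affine Hecke algebra $\cH_n^A$ of type $A$. The relations imply, for
$i\geq1$,
\begin{align}
X_{i+1}T_i&=T_iX_i+\xi X_{i+1}, & X_iT_i&=T_iX_{i+1}-\xi X_{i+1},\label{relA}\\
X_1T_0&=T_0X_1^{-1}+\eta(X_1+1), & X_1^{-1}T_0&=T_0X_1-\eta(X_1+1).\label{relB}
\end{align}

We treat the three families together and write $A_n$ for any one of them. Let
$\cP_n\subseteq A_n$ be the Laurent polynomial ring in those $X_i$ which belong
to $A_n$, so that $A_0=\cP_0$. Let $W_n$ be the finite Weyl group, which is the
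symmetric group $S_n$ in type $A$. It acts on $\cP_n$: the generator $s_i$ with
$i\geq 1$ exchanges $X_i$ and $X_{i+1}$, while $s_0$ sends $X_1$ to $X_1^{-1}$
and $X_0$ to $X_0X_1$.

The basis theorem \cite[\S3]{L} states that $A_n$ is a free right $\cP_n$-module
on the elements $T_w$, $w\in W_n$. Hence $A_{n-m,m}:=A_{n-m}\otimes\cH_m^A$ is a
subalgebra of $A_n$, and $A_n$ is a free right module over it on the $T_w$ with
$w$ of minimal length in $w(W_{n-m}\times S_m)$. For $m=1$ the set $D_n$ of
these representatives satisfies
\begin{equation}\label{cosets}
D_n=\{1\}\sqcup D_{n-1}s_{n-1}\sqcup\{d\},\qquad
d=s_{n-1}\cdots s_1s_0s_1\cdots s_{n-1}.
\end{equation}
Here lengths add in the middle term, $D_0=\emptyset$, and $d$ is left out in
type $A$; see \cite[Chapter 2]{GP}.

\subsection{Conventions and elementary facts}
Modules are finite-dimensional left modules. A \emph{weight} of a $\cP_n$-module
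is a tuple of simultaneous eigenvalues of the $X_i$, and a \emph{weight vector}
is a nonzero simultaneous eigenvector. There is an antiautomorphism $\tau$ of
$A_n$ fixing the generators, and $M^\tau$ denotes the corresponding dual of a
module $M$.

By \eqref{relA}, $T_i$ commutes with $X_i+X_{i+1}$ and $X_iX_{i+1}$ for
$i\geq1$. By \eqref{relB}, $T_0$ commutes with $X_1+X_1^{-1}$. Therefore
\[
Z_n:=\sum_{i=1}^n(X_i+X_i^{-1})
\]
is central in $A_n$. Induction on the length of $w$ gives
\begin{equation}\label{tri}
gT_w\in T_w\,w^{-1}(g)+\sum_{u<w}T_u\cP_n\qquad(g\in\cP_n),
\end{equation}
where $<$ is the Bruhat order.

The following two standard lemmas are used only after the main theorem has been
proved.

\begin{lemma}\label{weights}
Let $U$ be a $\cP_n$-submodule of an $A_n$-module, and let
$S'\subseteq S\subseteq W_n$ be downward closed in the Bruhat order. Then
$U_S:=\sum_{w\in S}T_wU$ is a $\cP_n$-submodule, and every weight of
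$U_S/U_{S'}$ has the form $w\nu$ with $w\in S\setminus S'$ and $\nu$ a weight
of $U$.
\end{lemma}

\begin{proof}
Stability follows from \eqref{tri}. Adjoin the elements $w\in S\setminus S'$ to
$S'$ in order of increasing length. By \eqref{tri}, each step contributes a
quotient of $U$ twisted by $w$.
\end{proof}

\begin{lemma}\label{inter}
Let $v$ be a weight vector of weight $\nu=(b_1,\dots,b_n)$ in an
$\cH_n^R$-module. Suppose that $i\geq1$ and
$b_{i+1}/b_i\notin\{1,q^{\pm2}\}$, or that $i=0$ and
$b_1\notin\{1,p^{\pm2}\}$. Then $(T_i-\gamma)v$ is a weight vector of weight
$s_i\nu$ for some $\gamma\in F$.
\end{lemma}

\begin{proof}
Take $\gamma=\xi b_{i+1}/(b_{i+1}-b_i)$ in the first case and
$\gamma=\eta b_1/(b_1-1)$ in the second. The eigenvalues are read off from
\eqref{relA} and \eqref{relB}. The hypothesis gives
$\gamma\notin\{q,-q^{-1}\}$, respectively $\gamma\notin\{p,-p^{-1}\}$, so
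$T_i-\gamma$ is invertible.
\end{proof}

\section{Jordan Blocks of Induced Modules}

Fix $a\in F^\times\setminus\{\pm1\}$ and put $x_i=X_i-a$. For an $A_n$-module
$M$, let $\Delta_aM$ be the generalized kernel of $x_n$. This is an
$A_{n-1,1}$-module, and $e_aM$ denotes its restriction to $A_{n-1}$. For $n=0$
we set $e_aM=0$. For an $A_{n-1}$-module $V$, put
\[
f_aV=A_n\otimes_{A_{n-1,1}}\bigl(V\boxtimes(a)\bigr),
\]
where $(a)$ is the one-dimensional module on which $X_n$ acts as $a$. We
identify $V$ with $1\otimes V\subseteq f_aV$, so that $x_nV=0$. The functors
$e_a$ and $f_a$ are exact.

Let $k(M)$ be the size of the largest Jordan block of $X_n$ on $e_aM$, with
$k(M)=0$ if $e_aM=0$. This number cannot increase on passing to a subquotient.

\begin{lemma}\label{key}
Let $n\geq1$ and let $N$ be an irreducible $A_{n-1}$-module.
\begin{enumerate}
\item There is an exact sequence of $A_{n-1}$-modules
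\[
0\to N\to e_af_aN\to f_ae_aN\to0.
\]
\item $x_n^{k(N)}\,e_af_aN=N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $T=T_{n-1}$. By \eqref{cosets},
\[
f_aN=Y\oplus T_dN,\qquad\text{where}\quad
Y=N\oplus\bigoplus_{w\in D_{n-1}}T_wTN,
\]
and the summand $T_dN$ is absent in type $A$. If $n=1$, then $Y=N$. If
$n\geq2$, then $T$ commutes with $A_{n-2}$, and \eqref{relA} gives
\begin{equation}\label{two}
x_{n-1}Tv=-\xi a\,v,\qquad x_nTv=Tx_{n-1}v+\xi a\,v\qquad(v\in N).
\end{equation}
The first equation shows that $N+TN$ is stable under $A_{n-2,1}$. Hence
$Y=N+A_{n-1}TN$, and
\[
f_a\bigl(\res^{A_{n-1}}_{A_{n-2}}N\bigr)\longrightarrow Y/N,\qquad
h\otimes v\longmapsto hTv+N,
\]
is a well-defined $A_{n-1}$-homomorphism. It is bijective by the definition of
$Y$. Since $x_n$ commutes with $A_{n-1}$, the second equation shows that $x_n$
preserves $Y$ and acts on $Y/N$ as $h\otimes v\mapsto h\otimes x_{n-1}v$. Its
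generalized kernel on $Y/N$ is therefore $f_ae_aN$.

Now let $n\geq1$. In type $B$, an element $u<d$ is too short to lie in
$dW_{n-1}$, so $T_uN\subseteq Y$. As $d^{-1}(X_n)=X_n^{-1}$, formula
\eqref{tri} shows that $X_n$ acts on $f_aN/Y$ by the scalar $a^{-1}\neq a$. Thus
in all cases $e_af_aN\subseteq Y$, and (i) follows.

Put $k=k(N)$. If $k=0$, then (ii) is immediate from (i). Otherwise $n\geq2$,
and iterating \eqref{two}, with $x_nN=0$, yields
\[
x_n^kTv=Tx_{n-1}^kv+\xi a\,x_{n-1}^{k-1}v=\xi a\,x_{n-1}^{k-1}v
\qquad(v\in e_aN).
\]
In particular $Te_aN\subseteq e_af_aN$, so the proof of (i) gives
$e_af_aN=N+A_{n-1}Te_aN$. Since $\xi a\neq0$, we obtain
\[
x_n^k\,e_af_aN=A_{n-1}\,x_{n-1}^{k-1}e_aN.
\]
The right-hand side is a submodule of $N$, and it is nonzero by the definition
of $k$. So it equals $N$.
\end{proof}

\section{Socles, Cosocles and Multiplicities}

For irreducible modules $N$ and $M$, the Kashiwara operators are defined by
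$\tf_aN=\cosoc f_aN$ and $\te_aM=\soc e_aM$.

\begin{lemma}\label{head}
Let $N$ be an irreducible $A_{n-1}$-module and $k=k(N)$. Then $\tf_aN$ is
irreducible, and $N$ embeds in it with image $x_n^ke_a\tf_aN$. Moreover
$k(\tf_aN)=k+1$, and the remaining composition factors $L$ of $f_aN$ have
$k(L)\leq k$.
\end{lemma}

\begin{proof}
A proper submodule $R'$ of $f_aN$ meets $N$ trivially, since $N$ is irreducible
and generates $f_aN$. By Lemma~\ref{key}(ii),
$x_n^ke_aR'\subseteq R'\cap N=0$. The sum $R$ of all proper submodules thus
satisfies $x_n^ke_aR=0$, so it is itself proper. Hence $\tf_aN=f_aN/R$ is
irreducible and $k(R)\leq k$. Projecting Lemma~\ref{key}(ii) to $f_aN/R$ shows
that $x_n^ke_a\tf_aN$ is the image of $N$. This image is nonzero and is killed
by $x_n$.
\end{proof}

\begin{lemma}\label{socle}
Let $M$ be an irreducible $A_n$-module with $e_aM\neq0$. Then $\te_aM$ is
irreducible, $\te_aM=x_n^{k(M)-1}e_aM$, and $\tf_a\te_aM\cong M$.
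\end{lemma}

\begin{proof}
Let $N$ be any irreducible submodule of $e_aM$. By Schur's Lemma,
$X_n+X_n^{-1}=Z_n-Z_{n-1}$ acts on $N$ as a scalar, which must be $a+a^{-1}$.
Thus $X_n^{-1}(X_n-a^{-1})x_nN=0$. Since $X_n-a^{-1}$ is invertible on $e_aM$,
we get $x_nN=0$. The inclusion of $N$ therefore extends to a surjection
$f_aN\to M$. Lemma~\ref{head} gives $M\cong\tf_aN$ and $N=x_n^{k(M)-1}e_aM$.
The last expression does not depend on $N$.
\end{proof}

These two lemmas already contain the multiplicity-one statement. The finer
structure of $e_aM$ follows by comparing an upper and a lower bound.

\begin{lemma}\label{mult}
Let $M$ be an irreducible $A_n$-module with $k=k(M)>0$. Then $\te_aM$ occurs
exactly $k$ times as a composition factor of $e_aM$, and all other factors $L$
have $k(L)<k-1$. Moreover $\End_{A_{n-1}}(e_aM)\cong F[x]/(x^k)$, with $x$
acting as $x_n$.
\end{lemma}

\begin{proof}
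We use induction on $k$. Put $N=\te_aM$, so that $M\cong\tf_aN$ and
$k(N)=k-1$. If $k=1$, then $f_ae_aN=0$. If $k>1$, then by induction the factors
of $e_aN$ are $k-1$ copies of $\te_aN$, for which $k(\te_aN)=k-2$, and modules
$L'$ with $k(L')<k-2$. In either case Lemma~\ref{head} shows that the factors of
$f_ae_aN$ are $k-1$ copies of $N$ and modules $L$ with $k(L)<k-1$. As $e_aM$ is
a quotient of $e_af_aN$, Lemma~\ref{key}(i) gives $[e_aM:N]\leq k$, together
with the claim on the other factors.

Since $\soc e_aM=N$, left exactness of $\Hom$ gives
$\dim\Hom_{A_{n-1}}(V,e_aM)\leq[V:N]$ for every $V$. The endomorphisms
$1,x_n,\dots,x_n^{k-1}$ of $e_aM$ are linearly independent. Hence
\[
k\leq\dim\End_{A_{n-1}}(e_aM)\leq[e_aM:N]\leq k,
\]
and equality holds throughout.
\end{proof}

For $M\neq0$ let $\eps_a(M)=\max\{m\geq0\mid e_a^mM\neq0\}$. This is the length
of the longest string of $a$'s which ends a tuple of simultaneous eigenvalues of
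$X_1,\dots,X_n$ on $M$. We can now state the main theorem.

\begin{theorem}\label{main}
Let $a\in F^\times\setminus\{\pm1\}$. Let $N$ be an irreducible
$A_{n-1}$-module and $M$ an irreducible $A_n$-module, and put $\eps=\eps_a(M)$.
\begin{enumerate}
\item The cosocle $\tf_aN$ of $f_aN$ is irreducible, with
$\eps_a(\tf_aN)=\eps_a(N)+1$. The remaining composition factors $L$ have
$\eps_a(L)\leq\eps_a(N)$.
\item If $\eps>0$, then the socle $\te_aM$ of $e_aM$ is irreducible, with
$\eps_a(\te_aM)=\eps-1$, and $\soc\Delta_aM\cong\te_aM\boxtimes(a)$.
\item $\tf_aN\cong M$ if and only if $\te_aM\cong N$.
\item In the Grothendieck group, $[e_aM]=\eps[\te_aM]+\sum_r[L_r]$ with $L_r$
irreducible and $\eps_a(L_r)<\eps-1$.
\item The largest Jordan block of $X_n$ on $M$ with eigenvalue $a$ has size
$\eps$, and $\End_{A_{n-1}}(e_aM)\cong F[x]/(x^\eps)$.
\item $\Hom_{A_{n-1}}(e_aM,e_aM')=0$ for every irreducible $A_n$-module
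$M'\not\cong M$.
\end{enumerate}
In particular, if neither $1$ nor $-1$ is an eigenvalue of $X_n$ on $M$, then
the restriction of $M$ to $A_{n-1,1}$ has multiplicity-free socle.
\end{theorem}

\begin{proof}
We first check by induction on $n$ that $\eps_a(M)=k(M)$. Both numbers vanish
if $e_aM=0$. Otherwise, by exactness, $\eps_a(M)-1$ is the maximum of
$\eps_a(L)=k(L)$ over the composition factors $L$ of $e_aM$. This maximum is
$k(M)-1$ by Lemma~\ref{mult}.

Parts (i)--(v) now restate Lemmas~\ref{head}--\ref{mult}. For the last claim of
(ii), note that $\te_aM$ is killed by $x_n$ and lies in every nonzero submodule
of $\Delta_aM$. Summing over the eigenvalues of $X_n$ gives the final assertion
of the theorem.

For (vi), suppose that there is a nonzero map $e_aM\to e_aM'$. Its image
contains $\te_aM'$, which is therefore a composition factor of $e_aM$. By (iii)
it is not isomorphic to $\te_aM$, so (iv) gives $\eps_a(M')<\eps_a(M)$. The
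duality $\tau$ commutes with $e_a$ and preserves $\eps_a$. The same argument
applied to the dual map thus gives $\eps_a(M)<\eps_a(M')$, a contradiction.
\end{proof}

\section{Characters and Strings}

The formal character $\ch M$ is the class of $M$ in the Grothendieck group of
$\cP_n$-modules. Let $\Rep_{\neq\pm1}A_n$ be the category of modules on which
none of $X_1,\dots,X_n$ has eigenvalue $\pm1$. The next corollary follows from
the main theorem by the usual argument \cite[\S5.3]{Kl}. For an approach over
$\mathbb C$ through the Langlands classification, see \cite{Ma}.

\begin{corollary}
The irreducible modules in $\Rep_{\neq\pm1}A_n$ have linearly independent
formal characters, and each of them is isomorphic to its $\tau$-dual.
\end{corollary}

\begin{proof}
Independence is clear for $n=0$. Let $n>0$ and suppose that
$\sum_ic_i\ch M_i=0$, with pairwise non-isomorphic irreducibles $M_i$ and
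nonzero integers $c_i$. Choose an eigenvalue $a$ of $X_n$ on one of the $M_i$,
and number the modules so that $\eps_a(M_1)>0$ is maximal. Since $\ch e_aM$
depends linearly on $\ch M$, induction gives $\sum_ic_i[e_aM_i]=0$. By
Theorem~\ref{main}(iii) and (iv), the coefficient of $[\te_aM_1]$ in this sum is
$c_1\eps_a(M_1)\neq0$, a contradiction. Self-duality follows from
$\ch M^\tau=\ch M$.
\end{proof}

Let $L^A(a^{(m)})$ be the $\cH_m^A$-module $f_a^mF$, that is, the
$m!$-dimensional module induced from the weight $(a,\dots,a)$. For an
$A_n$-module $M$ and $0\leq m\leq n$, let $\Delta_{a^{(m)}}M$ be the space
$e_a^mM$ regarded as an $A_{n-m,m}$-submodule of $M$.

\begin{corollary}
Let $a\in F^\times\setminus\{\pm1\}$, and let $N$ and $M$ be irreducible modules
for $A_{n-m}$ and $A_n$ respectively.
\begin{enumerate}
\item The module $\ind_{A_{n-m,m}}^{A_n}N\boxtimes L^A(a^{(m)})$ has cosocle
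$\tf_a^mN$. Its remaining composition factors $L$ have $\eps_a(L)<\eps_a(N)+m$.
\item \textup{(Kato)} $L^A(a^{(m)})$ is irreducible, and no other irreducible
$\cH_m^A$-module has $(a,\dots,a)$ as a weight.
\item $\soc\Delta_{a^{(m)}}M\cong\te_a^mM\boxtimes L^A(a^{(m)})$. For
$m=\eps_a(M)$ this is all of $\Delta_{a^{(m)}}M$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) The induced module is $f_a^mN$. By Theorem~\ref{main}(i), applied $m$ times,
$\tf_a^mN$ occurs in it once, and all other factors have
$\eps_a<\eps_a(N)+m$. For an irreducible quotient $Q$, the module $N$ embeds in
$e_a^mQ$, so $\eps_a(Q)\geq\eps_a(N)+m$. This identifies the cosocle.

(ii) By Lemma~\ref{weights}, the only weight of $L^A(a^{(m)})$ is
$(a,\dots,a)$. Every composition factor thus has $\eps_a=m$, and by (i) in type
$A$ there is just one. Uniqueness follows from Frobenius reciprocity.

(iii) By (ii), every irreducible submodule of $\Delta_{a^{(m)}}M$ has the form
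$N'\boxtimes L^A(a^{(m)})$ with $N'$ irreducible. The multiplicity of such a
module in the socle is $\dim\Hom_{A_n}(f_a^mN',M)$. By (i) and
Theorem~\ref{main}(iii), this is $1$ if $N'\cong\te_a^mM$ and $0$ otherwise. For
$m=\eps_a(M)$, Theorem~\ref{main}(iv) gives $[e_a^mM]=m!\,[\te_a^mM]$, so the
socle has full dimension.
\end{proof}

\section{Reduction to Type $A$}

From now on $\te_a$ and $\tf_a$ refer to the algebras $\cH_n^R$, and the
operators for $\cH_n^A$ carry a superscript $A$. Fix $\lambda\in F^\times$ and
put $I^\pm=\lambda^{\pm1}q^{2\ZZ}$ and $I=I^+\cup I^-$. As in \cite[\S7]{M},
assume that
\[
p^2,\ \pm q,\ \pm1\notin I.
\]
Then $p^{-2}\notin I$, because inversion exchanges $I^+$ and $I^-$. These two
sets are disjoint, since otherwise $\lambda\in\pm q^{\ZZ}$.

We use intertwining elements in the manner of Lusztig's reduction theorem
\cite[\S8]{L}. For a slightly different algebra of type $B$, the fact that the
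irreducible modules in this situation are induced from type $A$ is also recorded
by Enomoto and Kashiwara \cite[Lemma 3.5]{EK}.

Call a weight \emph{negative} if all its entries lie in $I^-$. Let $\cC_n$ be
the category of $\cH_n^R$-modules whose weights lie in $I^n$, and let $\cC_n^A$
be the category of $\cH_n^A$-modules whose weights are negative. For
$M\in\cC_n$, let $M^-$ be the sum of the generalized weight spaces of negative
weight, and let $\pi\colon M\to M^-$ be the projection along the other ones. The
set of negative weights is $S_n$-stable, so $M^-$ and $\ker\pi$ are
$\cH_n^A$-submodules by Lemma~\ref{weights}. Thus $\pi$ is $\cH_n^A$-linear, and
$M\mapsto M^-$ is an exact functor $\cC_n\to\cC_n^A$. We write $\ind$ for
induction from $\cH_n^A$ to $\cH_n^R$.

\begin{theorem}\label{equiv}
The functors $\ind$ and $M\mapsto M^-$ are mutually inverse equivalences between
$\cC_n^A$ and $\cC_n$. In particular, $\ind$ gives a bijection between the
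isomorphism classes of irreducible modules in the two categories.
\end{theorem}

\begin{proof}
Let $v$ be a weight vector in $M\in\cC_n$ whose weight $(b_1,\dots,b_n)$ is not
negative, and let $b_j$ be the first entry in $I^+$. By Lemma~\ref{inter}, there
are scalars $\gamma_i$ such that
\begin{equation}\label{flip}
(T_0-\gamma_0)(T_1-\gamma_1)\cdots(T_{j-1}-\gamma_{j-1})v
\end{equation}
is a weight vector of weight $(b_j^{-1},b_1,\dots,b_{j-1},b_{j+1},\dots,b_n)$.
This has fewer entries in $I^+$. Repeating the step shows that $M^-\neq0$
whenever $M\neq0$.

Let $N\in\cC_n^A$. Every $w\in W_n\setminus S_n$ inverts some entry of a weight,
so Lemma~\ref{weights} with $S=W_n$ and $S'=S_n$ gives $\ind N\in\cC_n$ and
$(\ind N)^-=1\otimes N$. Hence, for $M\in\cC_n$, the natural map
$\ind M^-\to M$ is an isomorphism on negative parts. Its kernel and cokernel
have zero negative part, so they vanish.
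\end{proof}

The branching rules also involve the type $A$ operators acting at the left end
of a weight. For an irreducible $\cH_n^A$-module $N$ and $b\in I$, let
$\tf_b^{*A}N$ be the cosocle of the $\cH_{n+1}^A$-module induced from
$(b)\boxtimes N$. Let $\te_b^{*A}N$ be the socle of the generalized
$b$-eigenspace of $X_1$, as a module for the copy of $\cH_{n-1}^A$ generated by
the $T_i$ and $X_i^{\pm1}$ with $i\geq2$. Let $\eps_b^*(N)$ be the length of the
longest string of $b$'s which begins a weight of $N$. The automorphism
$T_i\mapsto T_{n-i}$, $X_i\mapsto X_{n+1-i}^{-1}$ of $\cH_n^A$ turns these into
$\tf_{b^{-1}}^A$, $\te_{b^{-1}}^A$ and $\eps_{b^{-1}}$, so Theorem~\ref{main}
holds for them too.

\begin{theorem}\label{branch}
Let $N$ be irreducible in one of the categories $\cC_n^A$. For $a\in I^-$,
\[
\tf_a\ind N\cong\ind\tf_a^AN,\qquad
\te_a\ind N\cong\ind\te_a^AN,\qquad
\eps_a(\ind N)=\eps_a(N).
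\]
For $a\in I^+$,
\[
\tf_a\ind N\cong\ind\tf_{a^{-1}}^{*A}N,\quad
\te_a\ind N\cong\ind\te_{a^{-1}}^{*A}N,\quad
\eps_a(\ind N)=\eps_{a^{-1}}^*(N).
\]
\end{theorem}

\begin{proof}
By Theorems~\ref{main}(iii) and~\ref{equiv}, the formulas for $\tf_a$ imply
those for $\te_a$. These in turn give the formulas for $\eps_a$, which counts
how often $\te_a$ can be applied without giving zero.

So let $N\in\cC_{n-1}^A$ and $M=\tf_a\ind N$. By Lemma~\ref{head}, $M$ is
irreducible and contains an $\cH_{n-1,1}^A$-submodule $U\cong N\boxtimes(a)$.
Hence $M\in\cC_n$ by Lemma~\ref{weights}. By Theorem~\ref{equiv}, $M^-$ is
irreducible and it suffices to identify it. If $a\in I^-$, then
$U\subseteq M^-$, and Frobenius reciprocity gives $M^-\cong\tf_a^AN$.

Let $a\in I^+$. Put $c=s_0s_1\cdots s_{n-1}$ and define
\[
\theta\colon U\to M^-,\qquad\theta(u)=\pi(T_cu).
\]
A proper subword of $c$ does not invert the last entry $a$ of a weight of $U$.
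By Lemma~\ref{weights}, therefore, $\pi(T_wU)=0$ for all $w<c$. Now \eqref{tri}
and the braid relations give
\begin{gather*}
X_1\theta(u)=a^{-1}\theta(u),\qquad
X_{i+1}\theta(u)=\theta(X_iu)\quad(1\leq i\leq n-1),\\
T_{i+1}\theta(u)=\theta(T_iu)\quad(1\leq i\leq n-2).
\end{gather*}
Thus $\theta$ is an $\cH_{1,n-1}^A$-homomorphism $(a^{-1})\boxtimes N\to M^-$.
For a weight vector $v\in U$, the vector \eqref{flip} with $j=n$ is a nonzero
element of $M^-$ lying in $T_cv+\sum_{w<c}T_wU$, so it equals $\theta(v)$. Hence
$\theta\neq0$, and Frobenius reciprocity gives $M^-\cong\tf_{a^{-1}}^{*A}N$.
\end{proof}

\begin{remark}
When $q$ is not a root of unity, the irreducible modules in $\cC_n^A$ are
labelled by multisegments, on which the type $A$ operators act by the rules of
\cite{V}. With these labels, Theorems~\ref{equiv} and~\ref{branch} give
\cite[Lemmas 7.2--7.4]{M}.

Theorem~\ref{equiv} also holds for the pair
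$F[X_0^{\pm1}]\otimes\cH_n^A\subseteq\cH_n$. Indeed, $X_0$ preserves $M^-$, and
by the basis theorem induction for this pair becomes $\ind$ on forgetting $X_0$.
So the same natural maps are isomorphisms. The irreducible $\cH_n$-modules on
which $X_1,\dots,X_n$ have all eigenvalues in $I$ therefore correspond to pairs
consisting of an eigenvalue $a_0\in F^\times$ for $X_0$ and an irreducible
module in $\cC_n^A$.
\end{remark}

\end{document}
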